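# On optical nutation and inverse scattering for Maxwell-Bloch systems with one-sided nonzero background

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Maxwell-Bloch equations with inhomogeneous broadening are studied for an incident pulse that rises from zero to a continuous wave. The existing inverse scattering transform for this problem presupposes that the field approaches its background integrably at every distance. It is shown that this hypothesis generically fails as soon as the pulse enters the medium. The field acquires a tail of size $t^{-1/2}$ that oscillates at the Rabi frequency, and the amplitude and phase of this tail are computed at every optical depth. The proof uses a Riemann-Hilbert problem that requires hypotheses on the data only, and allows arbitrary eigenvalues and spectral singularities. Finally, it is shown that the Jost solutions survive the loss of integrability at all real detunings except exact resonance, and the propagation of the scattering data is derived rigorously.

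## 1. Introduction

When a resonant light beam is switched on and left on, the atoms of a two-level medium perform Rabi oscillations, which in turn modulate the transmitted light. This effect is called optical nutation [3, 21, 22]. For a step of amplitude $A$ crossing a thin sample with a broad spectral line, the modulation is proportional to the Bessel function $J_0(2At)$. In a thick sample the modulated field acts back on the atoms, and one must solve the Maxwell-Bloch equations (MBE); see [7] for an early study of step pulses.

The MBE are integrable. The inverse scattering transform (IST) for decaying pulses goes back to [2, 12], and well-posedness in weighted Sobolev spaces was proved in [6]. Pulses with the same nonzero background (NZBG) in the past and in the future were treated in [5, 16]. Riemann-Hilbert problems (RHP) for the quarter plane were constructed in [14] for decaying input and in [10] for the input $Ae^{i\omega t}$. Asymptotics for the latter input were obtained in [11] without broadening.

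The work closest to ours is that of Abeya, Biondini, Kovačič and Prinari [1], who formulated the IST for fields with $q\to0$ as $t\to-\infty$ and $q\to q_+(z)$ as $t\to+\infty$, where $|q_+|=A$. They assume finitely many simple eigenvalues, no spectral singularities, and
$$\int_{\mathbb R}(1+|t|)\,|q(t,z)-q_+(z)1_{t>0}|\,dt<\infty .\tag{1.1}$$
For $z>0$, condition (1.1) is an assumption on the unknown solution. Without broadening, and on a zero background, integrability in $t$ is known to be lost upon propagation [15]. It was expected in [1] that broadening would prevent such slow decay. Unique solvability of the RHP and well-posedness were left open there.

Here we assume decay only for the incident pulse $q_{\rm in}$, and we determine what happens at $z>0$. Our main result (Theorem 3) is that, as $t\to+\infty$,
$$q(t,z)=q_{\rm in}(t)-A+q_+(z)\Big[1+\sqrt{\frac{2\nu}{At}}\,\cos\big(2At-\nu\log(8At)+\theta\big)\Big]+O(t^{-\alpha}),\tag{1.2}$$
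where $\alpha>1/2$, and $q_+(z)$, $\nu(z)$ and $\theta(z)$ are given explicitly by the data. For any real incident pulse entering a medium in its ground state or its excited state, with line shape $g$,
$$\nu(z)=\frac1\pi\log\cosh\big(\pi g(0)z\big).\tag{1.3}$$
It follows that, for such a medium with $g(0)>0$, no solution satisfies all the hypotheses of [1] (Corollary 5). We then recover the scattering theory without (1.1) (Theorem 4). This justifies the formulae of [1] for the reflection coefficient and the final state of the medium away from resonance. It also decides between the two conflicting propagation laws for the scattering coefficient $a$ in [1, Sec. 6.4], in favor of the one discarded there. References to [1] are to its arXiv version.

The tools have known antecedents. Our RHP is a dressing of the incident pulse in the sense of Zakharov and Shabat [23]. Its unknown is the transfer matrix in $z$, which was used for the MBE in [10, 14]. A related device removes poles in [4]. The asymptotic analysis combines the Deift-Zhou method [8], its $\bar\partial$ version [9, 17] and the parabolic cylinder model of Its [13]. Proposition 1 and Theorem 2 below are preparatory. To our knowledge, the results of sections 5–7 are new.

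The paper is organized as follows. Section 2 formulates the problem and proves that it has a unique solution. Sections 3 and 4 treat the direct and inverse problems. Section 5 proves (1.2), and section 6 derives the propagation of the scattering data. Section 7 specializes the results to media in a pure state, and section 8 contains some final remarks.

## 2. Maxwell-Bloch equations, Lax pair and problem formulation

### 2.1 Equations and data

In the normalization of [1], the MBE for $t\in\mathbb R$ and $z\ge0$ are
$$q_z=-\int_{\mathbb R}gP\,dk,\qquad \rho_t=[X,\rho],\qquad X=ik\sigma_3+Q,\tag{2.1}$$
$$Q=\begin{pmatrix}0&q\\-q^*&0\end{pmatrix},\qquad \rho=\begin{pmatrix}D&P\\P^*&-D\end{pmatrix}.$$
Here $k$ is the detuning and $\sigma_j$ are the Pauli matrices. We write $e_1,e_2$ for the standard basis vectors, $e_{12},e_{21}$ for the off-diagonal matrix units, and
$$\mathcal Cf(k)=\frac1{2\pi i}\int_{\mathbb R}\frac{f(\xi)}{\xi-k}\,d\xi .$$
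Subscripts $\pm$ on a function of complex $k$ denote its boundary values on $\mathbb R$. The Lax pair is $v_t=Xv$, $v_z=Tv$, with $T=-\pi\mathcal C[g\rho]$. For nonreal $k$, (2.1) gives
$$T_t=[X,T]+Q_z.\tag{2.2}$$

The data are the incident pulse $q_{\rm in}=q(\cdot,0)$ and the preparation of the medium,
$$\rho_-(k,z)=\lim_{t\to-\infty}e^{-ikt\sigma_3}\rho\,e^{ikt\sigma_3},$$
whose entries satisfy $D_-^2+|P_-|^2=1$. Fix $\alpha\in(\frac12,1)$ and $\delta>0$, and put $\omega(k)=(1+|k|)^{-1-\delta}$. Let $C^\alpha$ be the space of bounded, uniformly $\alpha$-Hölder functions on $\mathbb R$. We assume throughout:

- **(H1)** $\int_{\mathbb R}(1+|t|)^\alpha|q_{\rm in}(t)-A1_{t>0}|\,dt<\infty$, with $A>0$.
- **(H2)** $g\ge0$ and $g\in\omega C^\alpha$.
- **(H3)** The map $z\mapsto\rho_-(\cdot,z)$ is continuous into $C^\alpha$.

Condition (H1) is weaker than (1.1) at $z=0$, and (H2) includes Lorentzian and Gaussian lines. We use the Plemelj-Privalov theorem [18] freely: if $f\in L^1\cap C^\alpha$, then $\mathcal Cf$ is bounded and uniformly $\alpha$-Hölder in each closed half-plane, and $2\operatorname{Re}\mathcal C_+f=f$ when $f$ is real. The variable $z$ ranges over a fixed interval $[0,z_*]$, on which all estimates are uniform.

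### 2.2 Existence and uniqueness

Let $\|q\|_\tau=\int_{-\infty}^\tau|q|\,dt$. If this is finite for all $\tau$, then for real $k$ the equation $v_t=Xv$ has a unique solution $\Phi(t,z,k)\in SU(2)$ with $\Phi=e^{ikt\sigma_3}+o(1)$ as $t\to-\infty$, and $\rho=\Phi\rho_-\Phi^{-1}$. By a *solution* of the MBE we mean a function $q$ such that $\|q(\cdot,z)\|_\tau$ is locally bounded in $z$ for each $\tau$, and
$$q(t,z)=q_{\rm in}(t)+\int_0^z\mathcal F[q](t,z')\,dz',\qquad \mathcal F[q]=-\int gP\,dk.\tag{2.3}$$
Neither causality nor any behavior as $t\to+\infty$ is imposed.

**Proposition 1.** *There is exactly one solution, and it exists for all $z\ge0$.*

*Proof.* Let $\mathcal W$ be the Wiener algebra of functions $f(k)=\int\hat f(s)e^{iks}ds$, with norm $\|\hat f\|_{L^1}$. Conjugation and multiplication by $e^{ikt}$ are isometries of $\mathcal W$. Since $\alpha>1/2$, Bernstein's theorem embeds $\omega C^\alpha$ continuously in $\mathcal W$. For $f\in\mathcal W\cap L^1$,
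$$\mathcal Cf(k)=\int_0^\infty\hat f(s)e^{iks}ds\quad(\operatorname{Im}k\ge0),\qquad \int\Big|\int fe^{2ikt}dk\Big|\,dt=\pi\|f\|_{\mathcal W}.\tag{2.4}$$

The functions $\tilde D=gD$ and $\tilde P=ge^{-2ikt}P$ solve the following Volterra system in $\mathcal W$:
$$\tilde P(t)=gP_--2\int_{-\infty}^tq\,e^{-2iks}\tilde D\,ds,\qquad \tilde D(t)=gD_-+2\operatorname{Re}\int_{-\infty}^tq^*e^{2iks}\tilde P\,ds.\tag{2.5}$$
Hence $\|\tilde D\|_{\mathcal W}+\|\tilde P\|_{\mathcal W}\le C_0e^{2\|q\|_\tau}$ for $t\le\tau$. By Gronwall's inequality, $\tilde D$ and $\tilde P$ are Lipschitz functions of $q$ on bounded subsets of $L^1(-\infty,\tau)$, uniformly for $t\le\tau$. Moreover,
$$\mathcal F[q](t)=-\int gP_-e^{2ikt}dk+2\int_{-\infty}^tq(s)\int\tilde D(s,k)e^{2ik(t-s)}dk\,ds .$$
By (2.4), $\mathcal F$ maps $L^1(-\infty,\tau)$ to itself, is continuous in $z$, and is Lipschitz on bounded sets. It satisfies
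$$\|\mathcal F[q]\|_\tau\le\epsilon(\tau)+2\pi C_0\|q\|_\tau e^{2\|q\|_\tau}.$$
Here $\epsilon(\tau)\to0$ as $\tau\to-\infty$, because the functions $gP_-(\cdot,z)$ form a compact subset of $\mathcal W$. Picard's theorem gives local existence and uniqueness, and the solutions for different $\tau$ agree.

To exclude blow-up, choose $\tau_0$ so that $(\|q_{\rm in}\|_{\tau_0}+z_*\epsilon(\tau_0))\exp(2\pi C_0e^2z_*)<1$. Then $\|q(\cdot,z)\|_{\tau_0}<1$ for $z\le z_*$, by Gronwall's inequality. On $(\tau_0,\tau)$ the pointwise bound $|\mathcal F|\le\|g\|_{L^1}$ suffices. ∎

## 3. Direct scattering problem

### 3.1 The incident pulse

The background value of $X$ at $z=0$ is $i\Lambda$, where $\Lambda=k\sigma_3+A\sigma_2$. Let $\lambda=(k^2+A^2)^{1/2}$, with cut $[-iA,iA]$ and $\lambda\sim k$ at infinity. Then
$$\Lambda=\lambda Y\sigma_3Y^{-1},\qquad Y(k)=\exp\Big(\frac i2\arctan\frac Ak\;\sigma_1\Big).$$
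The matrix $Y$ is analytic off the cut and unitary for real $k\ne0$. It is the eigenvector matrix of [1], normalized to have determinant one.

Near $k=0$ we also need the analytic functions
$$\mu=\sqrt{k^2+A^2}\quad(\mu(0)=A),\qquad Y_0=\exp\Big(\frac i2\Big(\frac\pi2-\arctan\frac kA\Big)\sigma_1\Big).$$
They satisfy
$$(\lambda,Y)=(\mu,Y_0)\quad(\operatorname{Re}k>0),\qquad(\lambda,Y)=(-\mu,-iY_0\sigma_1)\quad(\operatorname{Re}k<0).\tag{3.1}$$

Write $\Phi_{\rm in}=\Phi|_{z=0}$. For real $k$ and $t\ge1$ we claim that
$$\Phi_{\rm in}=e^{it\Lambda}\,\Omega(t,k)\,V(k),\qquad V\in C^\alpha,\quad |\Omega-I|\le Ct^{-\alpha},\quad[\Omega]_\alpha\le C,\tag{3.2}$$
where $V$ and $\Omega$ are unitary and $[\cdot]_\alpha$ is the Hölder seminorm in $k$.

Indeed, for $t>0$ the matrix $e^{-it\Lambda}\Phi_{\rm in}$ solves a linear equation with the anti-Hermitian coefficient $e^{-it\Lambda}(Q_{\rm in}-iA\sigma_2)e^{it\Lambda}$. This coefficient has norm $|q_{\rm in}-A|$, and its seminorm is at most $Ct^\alpha|q_{\rm in}-A|$, since $[e^{it\Lambda}]_\alpha\le2t^\alpha$. The same holds for $t<0$ with $A$ replaced by $0$. Two unitary propagators differ by at most the integral of the difference of their coefficients. So (3.2) follows from (H1), with $V=\lim_{t\to\infty}e^{-it\Lambda}\Phi_{\rm in}$.

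The scattering matrix of the incident pulse is
$$S_{\rm in}=V^{-1}Y=\begin{pmatrix}a&-b^*\\b&a^*\end{pmatrix},\qquad k\in\mathbb R\setminus\{0\}.$$
The points $k=0^\pm$ correspond to $\zeta=\pm A$ in the uniformization variable $\zeta=k+\lambda$ of [1].

### 3.2 The medium

For real $k$, define $E(k,z)$ by
$$E_z=-\pi\begin{pmatrix}\mathcal C_+[gD_-]&0\\gP_-^*&-\mathcal C_+[gD_-]\end{pmatrix}E,\qquad E(k,0)=I.\tag{3.3}$$
This matrix is lower triangular, with $E_{11}=E_{22}^{-1}=\gamma$ and $E_{21}=-\pi\gamma^{-1}\int_0^zgP_-^*\gamma^2dz'$, where
$$\gamma(k,z)=\exp\Big(-\pi\int_0^z\mathcal C[gD_-]\,dz'\Big),\qquad \operatorname{Im}k\ge0 .$$
On $\mathbb R$ we have $\gamma^{\pm1}\in C^\alpha$ and $|\gamma|^2=\exp(-\pi g\int_0^zD_-dz')$. Hence $E^\dagger E-I\in\omega C^\alpha$. Equation (3.3) also gives
$$(E^\dagger E)_z=-\pi g\,E^\dagger\rho_-E.\tag{3.4}$$

The data of the pulse and of the medium combine into the matrices
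$$H=VE^\dagger EV^{-1},\qquad B=Y^{-1}HY=(ES_{\rm in})^\dagger ES_{\rm in}.$$
Both are positive definite with determinant one, and $H-I\in\omega C^\alpha$. Put
$$h=B_{11},\qquad u=\frac{B_{12}}{B_{11}},\qquad p=B_{12}(0^+,z),\qquad \nu=\frac1{2\pi}\log(1+|p|^2).\tag{3.5}$$
Then
$$B=(I+u^*e_{21})\,h^{\sigma_3}\,(I+ue_{12}).\tag{3.6}$$
The functions $\log h$ and $u$ are of class $\omega C^\alpha$ on each half-line. By (3.1), $B(0^-)=\sigma_1B(0^+)\sigma_1$. Therefore, with $h_0=h(0^+)$,
$$h_0\,h(0^-)=e^{2\pi\nu},\qquad h_0\,u(0^+)=p,\qquad h_0^{-1}u(0^-)=p^*e^{-2\pi\nu}.\tag{3.7}$$

Finally, define
$$W_+(z)=-\frac1{2\pi}\int_{\mathbb R}\frac{\log h(\xi,z)}{\lambda(\xi)}\,d\xi,\qquad q_+(z)=Ae^{2iW_+(z)},\tag{3.8}$$
$$\theta(z)=\frac\pi4+\arg p+\arg\Gamma(1+i\nu)-\frac A\pi\int_0^\infty\log\frac{h(\xi,z)\,h(-\xi,z)}{1+|p|^2}\;\frac{d\xi}{\xi\sqrt{\xi^2+A^2}}.\tag{3.9}$$
The last integral converges by (3.7). If $p=0$, the value of $\theta$ is irrelevant.

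## 4. Inverse problem

Consider the following RHP. Find $N(t,z,k)$, analytic for $k\notin\mathbb R$ and continuous up to $\mathbb R$ from each side, such that $N\to I$ as $k\to\infty$ and
$$N_+=N_-J,\qquad J=\Phi_{\rm in}\,E^\dagger E\,\Phi_{\rm in}^{-1}.\tag{4.1}$$
There are no poles and no jump on the cut.

**Theorem 2.** *This RHP has a unique solution for all $t$ and $z$. The solution of the MBE is given by*
$$q=q_{\rm in}-2i\lim_{k\to i\infty}kN_{12},\qquad \Phi=N_+\Phi_{\rm in}E^{-1},\qquad \rho=\Phi\rho_-\Phi^{-1}.\tag{4.2}$$

*Proof.* Take the solution from Proposition 1, and define $N$ by $N_z=TN$, $N|_{z=0}=I$. Since $g\rho\in\mathcal W$, the matrix $T$ is bounded, continuous up to $\mathbb R$, and tends to zero at infinity. So $N$ has the required regularity and normalization, and $\det N=1$. Since $T(k^*)^\dagger=-T(k)$, we have
$$N=N^\sharp,\qquad\text{where } N^\sharp(k):=\big(N(k^*)^\dagger\big)^{-1}.$$
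As $k\to i\infty$, $kT\to-\frac i2\int g\rho\,d\xi$ boundedly. Together with (2.3), this gives the formula for $q$.

For nonreal $k$, $T$ is absolutely continuous in $t$, with $|T_t|\le C(1+|q_{\rm in}(t)|)$. By (2.2), both $N_t$ and $X(t,z)N-NX(t,0)$ solve $G_z=TG+T_tN$ and vanish at $z=0$. They are therefore equal. Integrating this identity in $t$ and letting $k$ approach $\mathbb R$, we find that $\Phi^{-1}N_+\Phi_{\rm in}$ does not depend on $t$.

To evaluate it, note that
$$e^{-ikt\sigma_3}T_+e^{ikt\sigma_3}=-\pi\begin{pmatrix}\mathcal C_+\tilde D&e^{-2ikt}\mathcal C_+[e^{2i\xi t}\tilde P]\\ e^{2ikt}\mathcal C_+[e^{-2i\xi t}\tilde P^*]&-\mathcal C_+\tilde D\end{pmatrix}.$$
By (2.4) and (2.5), this converges boundedly to the coefficient in (3.3) as $t\to-\infty$. Thus $\Phi^{-1}N_+\Phi_{\rm in}=E$, and $N_-^{-1}N_+=N_+^\dagger N_+=J$.

If $N'$ is another solution of the RHP, then $N'N^{-1}$ is entire and tends to $I$. Hence $N'=N$. ∎

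## 5. Asymptotics of the optical pulse as $t\to\infty$

**Theorem 3.** *Assume (H1)–(H3), and define $\nu$, $q_+$ and $\theta$ by (3.5), (3.8) and (3.9). Then (1.2) holds as $t\to+\infty$, uniformly for $z$ in bounded intervals.*

The proof occupies this section. We construct a function with exactly the jump (4.1) and a small $\bar\partial$ derivative, and compare it with $N$. Write $k=x+iy$. The factors $M$ and $R$ below are defined for $y\ge0$ and extended to $y<0$ by the reflection $\sharp$.

For an invertible matrix function, put $\Xi[M]=(\bar\partial M)M^{-1}$. Since $\Xi[M^\sharp](k)=-\Xi[M](k^*)^\dagger$, estimates are needed only for $y>0$. Errors will be measured by
$$w_t(k)=\omega(x)\,|y|^{\alpha-1}e^{-ct|y|\min(|x|,1)}\,1_{|y|\le1},$$
where $c>0$ is small. We also fix a small radius $r_0<\min(A,1)/2$.

### 5.1 The outer solution

Let
$$f=\frac{\log h}\lambda,\qquad F=\mathcal Cf,\qquad N^{\rm out}=e^{iW_+\sigma_3}e^{F\Lambda}.$$
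We have $kF=-iW_++\mathcal C[\xi f]$. So $N^{\rm out}$ is bounded away from the origin, and it tends to $I$ as $k\to i\infty$. Since $N^{\rm out}_{12}=-iAe^{iW_+}\sinh(\lambda F)/\lambda$,
$$-2i\lim_{k\to i\infty}kN^{\rm out}_{12}=q_+(z)-A.\tag{5.1}$$

By (3.7), $f$ jumps by $2\pi\nu/A$ at the origin. Subtract from $f$ a step function times a smooth cutoff, and apply the Plemelj-Privalov theorem to the remainder. This gives, for $y\ge0$ and $|k|\le r_0$,
$$\mu F=i\nu\log k+\tfrac12\log h_0+i\kappa+O(|k|^\alpha),\qquad\kappa\in\mathbb R.\tag{5.2}$$
The real part of the constant is fixed by $2\operatorname{Re}F_+=f$. Since $e^{F\Lambda}=Y_0e^{\mu F\sigma_3}Y_0^{-1}$, the matrix $N^{\rm out}$ is also bounded near the origin.

To find $\kappa$, let $y\to0^+$ in
$$\operatorname{Im}F(iy)=-\frac1{2\pi}\int_0^\infty\frac{\xi\log[h(\xi)h(-\xi)]}{\mu(\xi)(\xi^2+y^2)}\,d\xi,$$
and use $\int_0^\infty A\xi\,[\mu(\xi)(\xi^2+y^2)]^{-1}d\xi=\log(2A/y)+o(1)$. The result is
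$$\kappa=-\nu\log(2A)-\frac A{2\pi}\int_0^\infty\log\frac{h(\xi)h(-\xi)}{1+|p|^2}\,\frac{d\xi}{\xi\mu(\xi)}.\tag{5.3}$$

### 5.2 Extension of the jump

By (3.2), $J=e^{it\Lambda}\Omega H\Omega^{-1}e^{-it\Lambda}$. Therefore
$$J=K^\dagger e^{it\Lambda}He^{-it\Lambda}K,\qquad K=I+e^{it\Lambda}H^{-1/2}\,[\Omega-I,\,H^{1/2}-I]\,\Omega^{-1}e^{-it\Lambda}.$$
The bounds in (3.2) give $|K-I|\le C\omega t^{-\alpha}$, and $|K(x+\tau)-K(x)|\le C\omega(x)|\tau|^\alpha$ for $|\tau|\le1$.

Let $\eta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\eta_0(k)=\eta(y/|x|)$, and define
$$\tilde K=I+\frac{\eta(ty)}y\int_0^y\big(K(x+\tau)-I\big)d\tau,\qquad U=\frac{\eta_0(k)\,\eta(y)}y\int_0^yu(x+\tau\operatorname{sgn}x)\,d\tau .$$
Differentiating the averages gives
$$|\bar\partial\tilde K|\le C\omega\,y^{\alpha-1}1_{y\le1/t}\le Cw_t,\qquad \bar\partial U=u(0^\pm)\,\bar\partial\eta_0\,1_{|k|\le r_0}+O(\omega y^{\alpha-1})\quad(\pm x>0).\tag{5.4}$$
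Here we used that $|\bar\partial\eta_0|\le C/|k|$, and that $y$ and $|k|$ are comparable on the support of $\bar\partial\eta_0$.

The support of $U$ lies in the region $y\le\min(|x|,1)$. There $Y^{\pm1}$ is bounded. Also $\operatorname{Im}\lambda\ge cy\min(|x|,1)$ there, because $\operatorname{Re}\lambda\,\operatorname{Im}\lambda=xy$ and $|\lambda|\le C(1+|x|)$. Now set
$$M=N^{\rm out}\big(I+Ue^{2i\lambda t}\,Ye_{12}Y^{-1}\big)\tilde K .$$
For large $t$, $M^{\pm1}$ is uniformly bounded. On $\mathbb R\setminus\{0\}$,
$$M_+=e^{iW_+\sigma_3}Ye^{(\lambda F_++i\lambda t)\sigma_3}(I+ue_{12})e^{-i\lambda t\sigma_3}Y^{-1}K.\tag{5.5}$$
Since $2\operatorname{Re}(\lambda F_+)=\log h$, (3.6) shows that $M_+^\dagger M_+=J$. So $M$ has exactly the jump (4.1).

Its failure to be analytic is
$$\Xi[M]=e^{iW_+\sigma_3}Ye_{12}Y^{-1}e^{-iW_+\sigma_3}\,e^{2\lambda F+2i\lambda t}\,\bar\partial U+O(w_t).$$
Put $Z=e^{iW_+\sigma_3}Y_0$, $n_+=p\,e_{12}$ and $n_-=p^*e^{-2\pi\nu}e_{21}$. Using (3.1), (3.7), (5.2) and (5.4), we obtain
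$$\Xi[M]=\Xi_0\,1_{|k|\le r_0}+O(w_t),\qquad \Xi_0=Zn_\pm Z^{-1}\big(e^{i\kappa}k^{i\nu}e^{i\mu t}\big)^{\pm2}\,\bar\partial\eta_0\quad(\pm x>0).\tag{5.6}$$
The term $\Xi_0$ is itself $O(w_t)$ for $r_0/2\le|k|\le r_0$. Near the origin it must be removed.

### 5.3 The stationary point

Let $\mathsf D_a$ denote the parabolic cylinder function. We use the following facts [19, Ch. 12]:
$$\mathsf D_a'(w)=-\tfrac w2\mathsf D_a+a\mathsf D_{a-1}=\tfrac w2\mathsf D_a-\mathsf D_{a+1},\qquad \mathsf D_a(0)\,\mathsf D_{a-1}(0)=\frac{\sqrt{\pi/2}}{\Gamma(1-a)},$$
$$\mathsf D_a(w)=w^ae^{-w^2/4}\big(1+O(w^{-2})\big),\qquad|\arg w|\le\tfrac{3\pi}4-\varepsilon .$$
The last estimate is locally uniform in $a$. Define
$$\beta=(2\pi)^{-1/2}e^{i\pi/4-\pi\nu/2}\,\Gamma(1+i\nu)\,p .$$
Since $|\Gamma(1+i\nu)|^2=\pi\nu/\sinh\pi\nu$, we have $|\beta|^2=\nu$. Let
$$\Theta_\pm(s)=\begin{pmatrix}c_1^{-i\nu}\,\mathsf D_{i\nu}(c_1s)&i\beta\,c_2^{1+i\nu}\,\mathsf D_{-i\nu-1}(c_2s)\\ i\beta^*c_1^{1-i\nu}\,\mathsf D_{i\nu-1}(c_1s)&c_2^{i\nu}\,\mathsf D_{-i\nu}(c_2s)\end{pmatrix},$$
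with $(c_1,c_2)=(e^{-i\pi/4},e^{-3\pi i/4})$ for $\Theta_+$ and $(c_1,c_2)=(e^{3\pi i/4},e^{i\pi/4})$ for $\Theta_-$.

Both matrices are entire and, by the recurrences, solve
$$\Theta'=\begin{pmatrix}is/2&\beta\\-\beta^*&-is/2\end{pmatrix}\Theta .$$
The asymptotics along the imaginary axis give $\det\Theta_\pm=1$, and $\Theta_-=\Theta_+^\sharp$ by inspection. The matrix $\Theta_-^{-1}\Theta_+$ is constant. Evaluating its off-diagonal entries at $s=0$ and its $(1,1)$ entry as $s\to+\infty$, we get
$$\Theta_-^{-1}\Theta_+=\begin{pmatrix}1&p\\p^*&1+|p|^2\end{pmatrix}=(I+n_+^\dagger)(I+n_+)=(I+n_-^\dagger)\,e^{-2\pi\nu\sigma_3}(I+n_-).\tag{5.7}$$

For $|k|\le r_0$, introduce the analytic functions
$$s=2k\sqrt{\frac t{\mu+A}},\qquad\varphi=\kappa+At-\nu\log\frac sk .$$
Both are real on $\mathbb R$, and $\operatorname{Im}\varphi$ is bounded uniformly in $t$. They satisfy
$$e^{i\varphi}s^{i\nu}e^{is^2/4}=e^{i\kappa}k^{i\nu}e^{i\mu t}.\tag{5.8}$$
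For $y\ge0$ and $\pm x>0$, put
$$m=\Theta_+(s)\,(I-\eta_0n_\pm)\,e^{-is^2\sigma_3/4}s^{-i\nu\sigma_3},\qquad R=Ze^{i\varphi\sigma_3}\,m\,e^{-i\varphi\sigma_3}Z^{-1}.$$
We need three properties of $R$.

(i) *$R$ is unitary on $\mathbb R\setminus\{0\}$.* This follows from (5.7) and $\Theta_-^{-1}=\Theta_+^\dagger$, using $|s^{-i\nu}|=e^{\pi\nu}$ for $s<0$. So the reflected extension of $R$ has no jump.

(ii) *$R^{-1}\bar\partial R=-\Xi_0$.* This follows from $n_\pm^2=0$ and (5.8).

(iii) *$R^{\pm1}$ is uniformly bounded, and for $|s|\ge1$,*
$$R=I+\frac{R_1(k)}s+O(s^{-2}),\qquad R_1=iZe^{i\varphi\sigma_3}\begin{pmatrix}0&\beta\\\beta^*&0\end{pmatrix}e^{-i\varphi\sigma_3}Z^{-1}.\tag{5.9}$$

To prove (iii), note that $m$ is a convex combination of the two expressions obtained by setting $\eta_0=0$ and $\eta_0=1$. It suffices to expand each where its weight is nonzero. If $\eta_0\ne1$, then $\varepsilon\le\arg s\le\pi-\varepsilon$, and the expansion of $\mathsf D_a$ applies to both columns of $\Theta_+$.

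If $\eta_0\ne0$ and $r_0$ is small, then $\arg s\le\pi/3$ or $\arg s\ge2\pi/3$. In the first case, (5.7) shows that $\Theta_+(I-n_+)$ has columns $\Theta_+e_1$ and $\Theta_-e_2$. In the second case, $\Theta_+(I-n_-)$ has columns $e^{-2\pi\nu}\Theta_-e_1$ and $\Theta_+e_2$. The expansion applies to all four columns. For $\Theta_-e_1$ it is used with $\arg s-2\pi$ in place of $\arg s$, which cancels the factor $e^{-2\pi\nu}$.

This proves (5.9) for $y\ge0$. It also holds for $y<0$, because $R_1(k^*)^\dagger=-R_1(k)$. For bounded $s$, the matrix $m$ is bounded and $\det m=1$. All bounds are uniform for bounded $p$.

### 5.4 The error

Let $\chi$ be a smooth cutoff, equal to $1$ for $|k|\le r_0/2$ and to $0$ for $|k|\ge r_0$. Define
$$\tilde N=\big(I+\chi(R-I)\big)M,\qquad\mathcal E=N\tilde N^{-1}.$$
For large $t$, $\tilde N^{\pm1}$ is uniformly bounded, and $\tilde N$ has the jump (4.1). On $|k|\le r_0/2$, property (ii) cancels $\Xi_0$ in (5.6). Therefore, by (5.9),
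$$\Xi:=\Xi[\tilde N]=\frac{R_1}s\,\bar\partial\chi+O(t^{-1})\,1_{r_0/2\le|k|\le r_0}+O(w_t).\tag{5.10}$$

The weight $w_t$ satisfies
$$\iint w_t\,dx\,dy\le Ct^{-\alpha},\qquad\sup_{k'}\iint\frac{w_t(k)}{|k-k'|}\,dx\,dy\le Ct^{1/2-\alpha}.\tag{5.11}$$
For the first bound, integrate in $y$ and use $\alpha<1$. For the second, use
$$w_t\le Ct^{1/2-\alpha}\,\omega(x)\min(|x|,1)^{1/2-\alpha}|y|^{-1/2}1_{|y|\le1},\qquad|k-k'|\ge|x-x'|^\ell|y-y'|^{1-\ell},$$
with $\frac12<\ell<\frac32-\alpha$. The resulting integrals in $x$ and in $y$ are bounded uniformly in $k'$.

The function $\mathcal E$ is bounded, continuous on $\mathbb C\setminus\{0\}$, and tends to $I$ as $k\to i\infty$. It satisfies $\bar\partial\mathcal E=-\mathcal E\,\Xi$ off $\mathbb R$, and hence on $\mathbb C$ in the sense of distributions. By Liouville's theorem,
$$\mathcal E(k')=I-\frac1\pi\iint\frac{\mathcal E(k)\,\Xi(k)}{k'-k}\,dx\,dy .$$
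Equations (5.10) and (5.11) now give
$$\sup_k|\mathcal E-I|=O(t^{1/2-\alpha}).\tag{5.12}$$

Since $\Xi$ is supported in $|y|\le1$ and $\|\Xi\|_{L^1}=O(t^{-1/2})$,
$$\lim_{k\to i\infty}k(\mathcal E-I)=-\frac1\pi\iint\Xi\,dx\,dy+O(t^{-\alpha})=\sqrt{\frac A{2t}}\,R_1(0)+O(t^{-\alpha}).\tag{5.13}$$
The last step is the Cauchy-Pompeiu formula for $\chi kR_1/s$, in which $kR_1/s$ is analytic in the disc.

It remains to evaluate $R_1(0)$. Put $\theta_t=\arg\beta+2\varphi(0)$. By (5.3) and (3.9),
$$\theta_t=2At-\nu\log(8At)+\theta,\qquad R_1(0)=i\sqrt\nu\,Z(0)\big(\sigma_1\cos\theta_t-\sigma_2\sin\theta_t\big)Z(0)^{-1}.$$
Conjugation by $Y_0(0)$ fixes $\sigma_1$ and sends $\sigma_2$ to $-\sigma_3$. Hence $R_1(0)_{12}=i\sqrt\nu\,e^{2iW_+}\cos\theta_t$.

Finally, $N=\mathcal EN^{\rm out}$ for $y>1$. Substituting (5.1) and (5.13) into (4.2) gives (1.2). ∎

## 6. Propagation of the scattering data

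When $\nu>0$, the tail in (1.2) is not integrable, so the Volterra equations at $t=+\infty$ cannot be used to define Jost solutions. We construct these solutions from $N$ instead. Let
$$Y(k,z)=e^{iW_+\sigma_3}Y(k)e^{-iW_+\sigma_3},\qquad\phi=\Phi e_2 .$$
The column $\phi$ is analytic for $\operatorname{Im}k>0$.

**Theorem 4.** *Assume (H1)–(H3), and let $z\ge0$.*

*(a) For real $k\ne0$, there is a Jost solution $\Psi=Y(k,z)e^{i\lambda t\sigma_3}+o(1)$ as $t\to+\infty$. It equals $\Phi S$, where*
$$S(k,z)=E\,S_{\rm in}\,(I-ue_{12})\,e^{-(\lambda F_++iW_+)\sigma_3}.\tag{6.1}$$

*(b) For $\operatorname{Im}k>0$ off the cut, there is a solution $\psi$, analytic in $k$, with $e^{-i\lambda t}\psi\to Y(k,z)e_1$. The coefficient $a=\det(\psi,\phi)$ is*
$$a(k,z)=\gamma\,e^{-\lambda F-iW_+}\,a(k,0).\tag{6.2}$$
*Its zeros and their multiplicities do not depend on $z$. At a simple zero $k_n$, write $\psi=b_n\phi$ and $C_n=b_n/\partial_ka$. Then*
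$$C_n(z)=C_n(0)\exp\Big(-i\int_0^z\!\!\int_{\mathbb R}\frac{g(\xi)D_-(\xi,z')}{\xi-k_n}\,d\xi\,dz'\Big).\tag{6.3}$$

*(c) There are unitary matrices $S^\pm(z)$ and $S^0(z)$ such that*
$$S(k,z)=S^\pm|k|^{\mp i\nu\sigma_3}+O(|k|^\alpha),\qquad k\to0^\pm,$$
$$\Phi(t,z,0)=Y(0^+,z)\,e^{i(At-\frac\nu2\log t)\sigma_3}S^0+o(1),\qquad t\to+\infty .$$
*In particular, if $\nu>0$, then $S$ has no one-sided limits at $k=0$, and no Jost solution exists there.*

*Proof.* (a) For fixed real $k\ne0$, (5.9) and (5.12) give $N_+=M_++o(1)$. Insert (5.5) and (3.2) into $\Phi=N_+\Phi_{\rm in}E^{-1}$. This yields $\Phi=Y(k,z)e^{i\lambda t\sigma_3}S^{-1}+o(1)$.

(b) At $z=0$, the solution $\psi_{\rm in}$ exists by the usual Volterra argument, since $q_{\rm in}-A$ is integrable at $+\infty$. Put $\psi=e^{-\lambda F-iW_+}N\psi_{\rm in}$. This solves $v_t=Xv$, by the proof of Theorem 2. It has the stated limit because $N\to N^{\rm out}$ as $t\to\infty$ for fixed $k$ with $\operatorname{Im}k>0$.

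The second column of $\Phi E=N_+\Phi_{\rm in}$ reads $\phi=\gamma N\phi_{\rm in}$, and this identity extends analytically to $\operatorname{Im}k>0$. Taking the determinant gives (6.2). At $k_n$ we have $b_n(z)=\gamma^{-1}e^{-\lambda F-iW_+}b_n(0)$. Hence $C_n(z)=\gamma(k_n,z)^{-2}C_n(0)$, which is (6.3).

(c) The first formula follows from (6.1), (5.2) and (3.1). For the second, let $k\to0^+$ in $R_+M_+$, using (5.2), (5.5), (5.8) and (3.7). The limit is
$$Z(0)\,e^{i\varphi(0)\sigma_3}\,\Theta_+(0)\,h_0^{\sigma_3/2}\,e^{-iAt\sigma_3}\,Y_0(0)^{-1}K(0).$$
Since $N_+$ is continuous, (5.12) shows that $N_+(0)$ differs from this by $o(1)$. Multiply by $\Phi_{\rm in}E^{-1}$, and use $\varphi(0)=At-\frac\nu2\log t+\text{const}$. ∎

We now compare with [1]. For real $k\ne0$, part (a) gives $\rho=\Psi\rho_+\Psi^{-1}$ with $\rho_+=S^{-1}\rho_-S$. This is the final state of the medium found in [1]; denote its entries by $D_+$ and $P_+$. Since $Se_1$ is proportional to $ES_{\rm in}e_1$, the reflection coefficient $r_-=S_{21}/S_{11}$ obeys, wherever it is finite,
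$$\partial_zr_-=2\pi\,\mathcal C_+[gD_-]\,r_--\pi gP_-^*.\tag{6.4}$$
Moreover, (3.4) gives $\partial_z\log h=-\pi gD_+$, and so $W_+'=\frac12\int gD_+/\lambda\,d\xi$. Both laws agree with [1], and they now hold without (1.1).

Differentiating (6.2), we obtain
$$\frac{\partial_za}a=\frac i2\int_{\mathbb R}\Big[D_-(\xi,z)-\frac{\lambda(k)+\xi-k}{\lambda(\xi)}D_+(\xi,z)\Big]\frac{g(\xi)}{\xi-k}\,d\xi .$$
In the notation of [1, Sec. 6.4], the right side is $\frac i2(R_{-,11}-R_{+,11})$. That law was rejected there in favor of a different one, obtained from a trace formula. The trace formula rests on an auxiliary function built from values at $-\zeta^*$, which is not analytic in $\zeta$. With the law proved here, the background drops out of (6.3) entirely.

## 7. Asymptotic states of propagation

Let $P_0=P_+(0^+,0)$. Then $|P_0|$ is the amplitude of the final Rabi oscillation of the resonant atoms at the entrance of the medium. For an arbitrary preparation, (3.4) gives
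$$p(z)=-\pi g(0)P_0\,z+o(z),\qquad z\to0.\tag{7.1}$$

**Media in a pure state.** Suppose that $P_-\equiv0$ and that $D_-\equiv1$ or $D_-\equiv-1$. Then $E^\dagger E=e^{-\pi zg\rho_-}$, and so
$$B=\cosh(\pi zg)\,I-\sinh(\pi zg)\,\rho_+(k,0).$$
Therefore
$$\nu(z)=\frac1{2\pi}\log\big(1+|P_0|^2\sinh^2(\pi g(0)z)\big),\qquad|P_0|=2\,|a(0^+,0)\,a(0^-,0)|.\tag{7.2}$$
The second formula uses $|b(0^+,0)|=|a(0^-,0)|$, which follows from (3.1). Thus $P_0$ vanishes exactly when the incident pulse has a spectral singularity at $k=0^+$ or $k=0^-$.

**Corollary 5.** *Assume (H1)–(H3).*

*(a) If $\nu(z)>0$, there is no constant $c$ for which $q(\cdot,z)-c$ is integrable at $+\infty$.*

*(b) If also $q_{\rm in}-A\in L^2(1,\infty)$, then $q(\cdot,z)-q_+(z)\in L^2(1,\infty)$ if and only if $\nu(z)=0$.*

*(c) If $g(0)P_0\ne0$, then (1.1) fails for all small $z>0$. If the medium is in a pure state, $g(0)>0$, and the incident pulse has no spectral singularity at $k=0^\pm$, then (1.1) fails for every $z>0$.*

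*Proof.* The oscillating term in (1.2) tends to zero and $q_{\rm in}-A$ is integrable, so only $c=q_+(z)$ is possible in (a). The $L^1(1,\tau)$ norm of the oscillating term grows like $\tau^{1/2}$, while the remainder contributes $O(\tau^{1-\alpha})$. This proves (a).

The remainder lies in $L^2(1,\infty)$, and the squared $L^2(1,\tau)$ norm of the oscillating term is $A\nu\log\tau+O(1)$. This proves (b). Part (c) follows from (a), (7.1) and (7.2). ∎

The obstruction can also be seen in the scattering data. If (1.1) held at distance $z$, then (3.1) would force $|r_-(0^+,z)\,r_-(0^-,z)|=1$. In a ground-state medium, however, (6.4) multiplies this product by $e^{-2\pi g(0)z}$.

**Real pulses.** Let $q_{\rm in}$ be real, and let $\Sigma=2\int(q_{\rm in}-A1_{t>0})\,dt$ be its excess area. At $k=0$ the scattering problem can be integrated explicitly, and $V(0)=e^{i\Sigma\sigma_2/2}$. For a medium in a pure state this gives
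$$P_0=iD_-e^{i\Sigma},\qquad p=-iD_-e^{i\Sigma}\sinh(\pi g(0)z),$$
which proves (1.3). The amplitude $\sqrt{2A\nu/t}$ of the tail is thus independent of the shape of the pulse, and it depends on the line only through $g(0)$. It is the same in an absorber and in an amplifier. It grows like $z$ in a thin medium and like $\sqrt z$ in a thick one.

**The pure step.** For $q_{\rm in}=A1_{t>0}$, $D_-\equiv-1$ and even $g$, we have $V=I$ and
$$h(k,z)=\cosh(\pi zg(k))+\frac{|k|}{\sqrt{k^2+A^2}}\sinh(\pi zg(k)),\qquad q_+=A,\qquad p=i\sinh(\pi g(0)z).$$
If $g(0)>0$, then $\theta\to3\pi/4$ and $\nu\sim\pi g(0)^2z^2/2$ as $z\to0$. To leading order in $z$, the tail is
$$-z\,g(0)\sqrt{\pi A/t}\,\cos(2At-\pi/4).$$
This is the large-time form of the thin-sample nutation signal $-\pi Azg(0)J_0(2At)$.

## 8. Concluding remarks

We have solved the MBE with one-sided NZBG under hypotheses on the data alone, and computed the nutation tail at every optical depth. The mechanism of slow decay differs from that of [15]. It is the stationary point of the Rabi frequency $2\sqrt{k^2+A^2}$ at $k=0$, which broadening does not remove. A detuned background $Ae^{2ik_0t}$ is covered by the shift $k\mapsto k-k_0$, which replaces $g(0)$ by $g(k_0)$.

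Two problems are not addressed here. First, our estimates are uniform only for bounded $z$. For large $z$, (1.3) suggests that the tail becomes comparable to the background when $At$ is of order $g(0)z$, but we have not analyzed that transition region. Second, the stationary point is also present for the two-sided backgrounds of [5, 16]. There the preparation of the medium may be discontinuous at $k=0$, which would require a different local model.
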